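\documentclass[runningheads,envcountsame,envcountsect]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{maintheorem}[theorem]{Main Theorem}{\bfseries}{\itshape}
\spnewtheorem{assumption}{Assumption}{\bfseries}{\itshape}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R_{\geq0}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Approximating Fixpoints\\ via Eventual Pre-Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Dampened Mann iteration computes the least fixpoint of a monotone and
  non-expansive function from a sequence of approximations. Baldan,
  Gurke, K\"onig, Padoan and Wittbold proved two main theorems about
  it. One concerns approximations that converge monotonically or
  normally, the other the Bellman operators of a sampled Markov decision
  process. We give short, self-contained proofs of both. The main
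  observation is that, if $v$ is the value of the process, then by
  Jensen's inequality $v+\epsilon\sqrt{v}$ is a pre-fixpoint of all but
  finitely many sampled operators. This removes the need for
  end-components, quotients, power contractions and policies. It also
  weakens the hypothesis on the iteration parameters from regularity to
  exactness, which we show to be equivalent to the convergence of a
  single scalar sequence.
\end{abstract}

\section{Introduction}

Many quantities attached to probabilistic systems are least fixpoints.
A standard example is the optimal total reward of a Markov decision
process (MDP), which is the least fixpoint $\mu f$ of its Bellman
operator $f$. When the transition probabilities are learned from
samples, one only sees operators $f_n$ that converge to $f$. Without
discounting, $f$ may have many fixpoints, and plain value iteration may
never recover from an early over-estimate. Baldan et al.~\cite{BGKPW}
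therefore proposed the \emph{dampened Mann iteration}
\begin{equation}
  \label{eq:mann}
  x_{n+1}=(1-\beta_n)\bigl(\alpha_n x_n+(1-\alpha_n)f_n(x_n)\bigr),
\end{equation}
in which the factors $1-\beta_n$ gradually erase such errors.

\paragraph{Aim of the paper.}
We reprove the two results that~\cite{BGKPW} designates as main
theorems, \emph{Approximated Mann iteration} and \emph{Mann iteration
over MDPs}, in their full generality. The second has by far the longer
proof. It bounds the iterates using an auxiliary MDP, shows that MDPs
without end-components give power contractions, collapses the maximal
end-components, handles the remaining self-loops through a class of
``witness-bounded'' functions, and invokes optimal positional policies.
A later proof~\cite{BGKW}, which also covers stochastic games, relies on
a convergence theorem for Picard operators and on the continuity of
least fixpoints for Markov chains and games.

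Our proof uses none of these. Call $w$ an \emph{eventual pre-fixpoint}
if $f_n(w)\le w$ for all sufficiently large $n$. Three elementary lemmas
give the following criterion.

\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{\textsc{Convergence criterion:}
  Suppose that the parameters $\alpha_n,\beta_n$ work for the constant
  function $1$, and that there are eventual pre-fixpoints arbitrarily
  close to $\mu f$. Then \eqref{eq:mann} converges to $\mu f$.}}

\paragraph{Finding eventual pre-fixpoints.}
For monotone sequences $(f_n)$ such points are immediate. For a sampled
MDP one has to raise $\mu f$ slightly, and in the right way.

\begin{example}[Shifting and scaling fail]
  Take states $s_1,s_2,s_3$, with $s_3$ final. From $s_2$ one moves to
  $s_3$ and earns reward $1$. In $s_1$ one either stays or tosses a fair
  coin that leads to $s_2$ or $s_3$, without reward. If $p_n$ is the
  estimated probability of reaching $s_2$, then
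  \[
    f_n(x,y,z)=\bigl(\max\{x,\;p_ny+(1-p_n)z\},\;1+z,\;0\bigr),
  \]
  and the true value is $v=(\frac12,1,0)$. Whenever $p_n>\frac12$, none
  of $v$, $v+\epsilon$ and $(1+\epsilon)v$ is a pre-fixpoint of $f_n$.
  In contrast,
  $v+\epsilon\sqrt v=(\frac12+\frac{\epsilon}{\sqrt2},\,1+\epsilon,\,0)$
  is one as soon as $p_n(1+\epsilon)\le\frac12+\frac{\epsilon}{\sqrt2}$.
  This holds for large $n$, since $p_n\to\frac12$.
\end{example}

The same formula works for every MDP. If the outcomes of an action are
all worth the same, errors in their probabilities have no effect. If they
are not, the strict concavity of the square root leaves a margin that
absorbs small errors.

The paper provides:
\begin{itemize}
\item The convergence criterion, a scalar test for the exactness of a
  scheme, and the first main theorem of~\cite{BGKPW}
  (Sections~\ref{se:mann} and~\ref{se:approx}).
\item The second main theorem of~\cite{BGKPW}, for all exact schemes,
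  with the same proof for state-action values and turn-based games
  (Section~\ref{se:mdp}).
\end{itemize}
The proofs are given in full and use no result
of~\cite{BGKPW,BGKW}.

\section{Preliminaries and Notation}

\subsection{Finite-Dimensional Real Spaces}

The $i$-th component of $x\in\R^d$ is $x(i)$, and
$\|x\|=\max_i|x(i)|$. Inequalities, $\liminf$ and $\limsup$ are
understood componentwise. A function $f\colon X\to X$ with
$X\subseteq\R^d$ is \emph{monotone} if it preserves $\le$, and
\emph{non-expansive} if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y\in X$. We
put $\|f-h\|=\sup_{x\in X}\|f(x)-h(x)\|$. The general setting is that
of~\cite{BGKPW}.

\begin{assumption}
  \label{as:general}
  The set $X\subseteq\Rp^d$ is closed and convex and contains $0$. The
  functions $f_n\colon X\to X$ are monotone and non-expansive, and they
  converge pointwise to a function $f\colon X\to X$ that has a fixpoint.
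\end{assumption}

The limit $f$ is again monotone and non-expansive. Its Kleene iterates
$f^k(0)$ increase and lie below every fixpoint. They therefore converge
in $X$, and by continuity their limit is the least fixpoint:
\begin{equation}
  \label{eq:kleene}
  \mu f=\lim_{k\to\infty}f^k(0).
\end{equation}

\subsection{Markov Decision Processes}

\begin{definition}[MDP, Bellman operator]
  An \emph{MDP} $M=(S,A,T,R)$ consists of finite sets $S$ of states and
  $A$ of actions, transition probabilities $T(s,a,s')$ and rewards
  $R(s,a,s')\ge0$. Each $T(s,a,\cdot)$ is either identically zero or a
  probability distribution on $S$. In the latter case $a$ belongs to the
  set $A(s)$ of actions \emph{enabled} in $s$. With $\max\emptyset=0$,
  the \emph{Bellman operator} $f_M\colon\Rp^S\to\Rp^S$ is
  \begin{equation}
    \label{eq:bellman}
    f_M(v)(s)=\max_{a\in A(s)}\sum_{s'\in S}
      T(s,a,s')\bigl(R(s,a,s')+v(s')\bigr).
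  \end{equation}
  We say that $M$ has \emph{finite value} if $f_M$ has a fixpoint.
\end{definition}

Being built from averages and maxima, $f_M$ is monotone and
non-expansive.

\section{Dampened Mann Iteration}
\label{se:mann}

\begin{definition}[Mann scheme, iteration, exactness]
  A \emph{Mann scheme} is given by numbers $\alpha_n,\beta_n\in[0,1)$
  with $\beta_n\to0$ and $\sum_n\beta_n=\infty$. An \emph{iteration of
  $(f_n)$} is a sequence $(x_n)_{n\ge N}$ that starts at some time $N$
  in some point $x_N\in X$ and obeys~\eqref{eq:mann}. The scheme is
  \emph{exact} if, whenever Assumption~\ref{as:general} holds with
  $f_n=f$ for all $n$, every iteration started at time $0$ converges to
  $\mu f$.
\end{definition}

Iterations stay in $X$, because $x_{n+1}$ is a convex combination of
$0$, $x_n$ and $f_n(x_n)$. From now on we fix a Mann scheme. Dampening
makes the iteration forget its starting point, as well as any summable
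perturbation.

\begin{lemma}[Forgetting]
  \label{le:forget}
  Under Assumption~\ref{as:general}, let $h_n\colon X\to X$ satisfy
  $\sum_n\|f_n-h_n\|<\infty$. If $(x_n)$ is an iteration of $(f_n)$ and
  $(y_n)$ is an iteration of $(h_n)$, then $\|x_n-y_n\|\to0$.
\end{lemma}

\begin{proof}
  Put $e_n=\|f_n-h_n\|$ and, once both sequences are defined,
  $d_n=\|x_n-y_n\|$. Since $\|f_n(x_n)-h_n(y_n)\|\le d_n+e_n$, we have
  $d_{n+1}\le(1-\beta_n)d_n+e_n$. Hence, for $n>m$,
  \[
    d_n\le d_m\prod_{k=m}^{n-1}(1-\beta_k)+\sum_{k\ge m}e_k .
  \]
  The product tends to $0$ as $n\to\infty$, because
  $\sum_k\beta_k=\infty$. Now let $m\to\infty$. \qed
\end{proof}

Taking $h_n=f_n$, we see that an iteration may be \emph{restarted} at
any time and in any point without changing its $\liminf$ or $\limsup$.

We use exactness for just one function, the constant $1$ on $[0,1]$.
Its iterations are the sequences in $[0,1]$ with
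\begin{equation}
  \label{eq:scalar}
  t_{n+1}=(1-\beta_n)(\alpha_nt_n+1-\alpha_n).
\end{equation}
The scheme \emph{passes the scalar test} if one such sequence, and hence
by Lemma~\ref{le:forget} every such sequence, converges to $1$. Exact
schemes pass the test by definition.\footnote{Exactness on one fixed
domain $X\neq\{0\}$ is enough: for $0\ne c\in X$, the iteration of the
constant function $c$ from $x_0=0$ is $(t_nc)$ with $t_0=0$.}

\section{Least Fixpoints of Approximated Functions}
\label{se:approx}

Throughout this section, Assumption~\ref{as:general} holds and $(x_n)$
is an iteration of $(f_n)$. We bound it from above and then from below.

\begin{definition}[Eventual pre-fixpoint]
  A point $w\in X$ is an \emph{eventual pre-fixpoint} of $(f_n)$ if
  there is an $N$, which may depend on $w$, such that $f_n(w)\le w$ for
  all $n\ge N$.
\end{definition}

\begin{lemma}[Upper bound]
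  \label{le:upper}
  Every eventual pre-fixpoint $w$ satisfies $\limsup_nx_n\le w$.
\end{lemma}

\begin{proof}
  Take $N$ as in the definition and restart with $x_N=w$. If $n\ge N$
  and $x_n\le w$, then $f_n(x_n)\le f_n(w)\le w$, and so
  $x_{n+1}\le(1-\beta_n)w\le w$. \qed
\end{proof}

\begin{lemma}[Lower bound]
  \label{le:lower}
  If the scheme passes the scalar test and $(x_n)$ is bounded, then
  $\liminf_nx_n\ge\mu f$.
\end{lemma}

\begin{proof}
  Let $\ell=\liminf_nx_n\ge0$. By~\eqref{eq:kleene} and induction, it
  suffices to show that $f(u)\le\ell$ whenever $u\in X$ and $u\le\ell$.
  Fix such a $u$ and a component $i$. We claim that
  \[
    f(u)(i)\;\le\;\liminf_nf_n(x_n)(i)\;\le\;\ell(i).
  \]
  For the first inequality, choose a subsequence along which
  $f_n(x_n)(i)$ tends to its $\liminf$ and $x_n$ tends to a point $y$.
  Then $y\in X$ and $y\ge\ell\ge u$. Along this subsequence
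  $\|f_n(x_n)-f(y)\|\le\|x_n-y\|+\|f_n(y)-f(y)\|\to0$, so the $\liminf$
  equals $f(y)(i)\ge f(u)(i)$.

  For the second, let $c_N=\inf_{n\ge N}f_n(x_n)(i)$ and
  start~\eqref{eq:scalar} with $t_N=0$. Comparing~\eqref{eq:mann}
  with~\eqref{eq:scalar} gives $x_n(i)\ge c_Nt_n$ for all $n\ge N$, by
  induction. As $t_n\to1$, we get $\ell(i)\ge c_N$. Now let
  $N\to\infty$. \qed
\end{proof}

\begin{theorem}[Convergence criterion]
  \label{th:criterion}
  If the scheme passes the scalar test and there are eventual
  pre-fixpoints arbitrarily close to $\mu f$, then $x_n\to\mu f$.
\end{theorem}

\begin{proof}
  Lemma~\ref{le:upper} gives $\limsup_nx_n\le\mu f$. In particular
  $(x_n)$ is bounded, so Lemma~\ref{le:lower} applies. \qed
\end{proof}

The first main theorem of~\cite{BGKPW} follows at once.

\begin{maintheorem}[Approximated Mann iteration]
  \label{th:main1}
  Under Assumption~\ref{as:general}, let the scheme be exact. Every
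  iteration of $(f_n)$ converges to $\mu f$ in each of the following
  cases:
  \begin{enumerate}
  \item the sequence $(f_n)$ is increasing or decreasing, and
    $\mu f_n\to\mu f$;
  \item $\sum_n\|f_n-f\|<\infty$ (normal convergence).
  \end{enumerate}
\end{maintheorem}

\begin{proof}
  (1) If $(f_n)$ increases, then $f_n(\mu f)\le f(\mu f)=\mu f$ for all
  $n$. If it decreases, then $f_n(\mu f_m)\le f_m(\mu f_m)=\mu f_m$ for
  all $n\ge m$. In both cases Theorem~\ref{th:criterion} applies.
  (2) Apply Lemma~\ref{le:forget} with $h_n=f$ and use exactness. \qed
\end{proof}

The criterion also identifies the exact schemes. The next corollary is
not needed for the main theorems. It shows that they apply to the
\emph{Mann--Kleene} schemes ($\alpha_n\to0$) and \emph{relaxed
Mann--Kleene} schemes ($\alpha_n\to\alpha<1$) of~\cite{BGKPW}, and more
generally to the \emph{progressing} schemes of~\cite{BGKW}, those with
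$\beta_n/(1-\alpha_n)\to0$.

\begin{corollary}[Exact schemes]
  \label{co:exact}
  A Mann scheme is exact if and only if it passes the scalar test. Every
  progressing scheme is exact.
\end{corollary}

\begin{proof}
  If $f_n=f$ for all $n$, then $\mu f$ is an eventual pre-fixpoint, so
  Theorem~\ref{th:criterion} gives the equivalence. Next, let the scheme
  be progressing and let $\epsilon>0$. Choose $N$ with
  $\beta_n\le\epsilon(1-\alpha_n)$ for $n\ge N$, and
  restart~\eqref{eq:scalar} with $t_N=1$. From
  $1-t_{n+1}\le\beta_n+\alpha_n(1-t_n)$ we get $1-t_n\le\epsilon$ for
  all $n\ge N$, by induction. Thus $\liminf_nt_n\ge1-\epsilon$. \qed
\end{proof}

\section{Value Functions of Sampled MDPs}
\label{se:mdp}

\subsection{MDP Sampling}

In~\cite{BGKPW}, $T_n(s,a,\cdot)$ is the empirical distribution of $n$
independent samples from $T(s,a,\cdot)$, for each $a\in A(s)$. Almost
surely these estimates converge and no impossible transition is ever
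observed. These are the only properties of sampling that we need.

\begin{assumption}
  \label{as:mdp}
  The MDPs $M=(S,A,T,R)$ and $M_n=(S,A,T_n,R)$ have the same enabled
  actions, and $M$ has finite value. Moreover, $T_n\to T$, and
  $T(s,a,s')=0$ implies $T_n(s,a,s')=0$.
\end{assumption}

Then $f_n=f_{M_n}$ and $f=f_M$ satisfy Assumption~\ref{as:general} with
$X=\Rp^S$.

\subsection{General MDPs}

For $\epsilon>0$ and $x\ge0$ let
\[
  \varphi(x)=x+\epsilon\sqrt{x}.
\]
This function is increasing and strictly concave, with $\varphi(0)=0$
and $r+\varphi(x)\le\varphi(r+x)$ for $r\ge0$. We apply it to vectors
componentwise.

\begin{lemma}[Jensen's inequality under sampling]
  \label{le:jensen}
  Let $p_n\to p$ be probability distributions on a finite set $S$ such
  that $p(s)=0$ implies $p_n(s)=0$, and let $r,u\in\Rp^S$. For all
  sufficiently large $n$,
  \[
    \sum_{s\in S}p_n(s)\bigl(r(s)+\varphi(u(s))\bigr)
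    \;\le\;
    \varphi\Bigl(\sum_{s\in S}p(s)\bigl(r(s)+u(s)\bigr)\Bigr).
  \]
\end{lemma}

\begin{proof}
  Put $z=r+u$. The left-hand side is at most
  $L_n=\sum_sp_n(s)\varphi(z(s))$. If $z$ is constant on the support of
  $p$, then $L_n$ equals the right-hand side for every $n$. Otherwise
  the strict form of Jensen's inequality gives
  \[
    \lim_nL_n=\sum_sp(s)\varphi(z(s))
    <\varphi\Bigl(\sum_sp(s)z(s)\Bigr),
  \]
  and the claim holds for large $n$. \qed
\end{proof}

\begin{maintheorem}[Mann iteration over MDPs]
  \label{th:main2}
  Under Assumption~\ref{as:mdp}, let the scheme be exact. Every
  iteration of $(f_{M_n})$ converges to $\mu f_M$.
\end{maintheorem}

\begin{proof}
  Let $v=\mu f_M$ and $w=\varphi(v)$. Apply Lemma~\ref{le:jensen} to
  each of the finitely many pairs $(s,a)$ with $a\in A(s)$, taking
  $p_n=T_n(s,a,\cdot)$, $p=T(s,a,\cdot)$, $r=R(s,a,\cdot)$ and $u=v$.
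  Since $\varphi$ is increasing and fixes $0$, it commutes with the
  maximum in~\eqref{eq:bellman}. So for all sufficiently large $n$,
  \[
    f_{M_n}(w)\le\varphi\bigl(f_M(v)\bigr)=\varphi(v)=w .
  \]
  Thus $w=v+\epsilon\sqrt v$ is an eventual pre-fixpoint for every
  $\epsilon>0$, and Theorem~\ref{th:criterion} applies. \qed
\end{proof}

In~\cite{BGKPW} this theorem is stated for \emph{regular} schemes. These
are the exact schemes whose bounded iterations also converge to $\mu f$
whenever some power of $f$ is a contraction. Our statement therefore
contains theirs.

\subsection{State-Action Values and Games}

The \emph{state-action operator} of $M$ acts on $\Rp^{S\times A}$ by
\[
  g_M(q)(s,a)=\sum_{s'\in S}T(s,a,s')
    \Bigl(R(s,a,s')+\max_{a'\in A}q(s',a')\Bigr).
\]
If $v$ is a fixpoint of $f_M$, then
$(s,a)\mapsto\sum_{s'}T(s,a,s')(R(s,a,s')+v(s'))$ is a fixpoint of
$g_M$. A \emph{turn-based game} is obtained by replacing $\max$ with
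$\min$ in~\eqref{eq:bellman} at a fixed set of states, with
$\min\emptyset=0$. It has finite value if the modified operator has a
fixpoint.

\begin{corollary}[Other Bellman operators]
  Main Theorem~\ref{th:main2} also holds with $g_{M_n},g_M$ in place of
  $f_{M_n},f_M$, and for turn-based games in place of MDPs.
\end{corollary}

\begin{proof}
  These operators also satisfy Assumption~\ref{as:general}. For games
  the proof is unchanged, since $\varphi$ commutes with minima as well.
  For $q=\mu g_M$, apply Lemma~\ref{le:jensen} with
  $u(s')=\max_{a'}q(s',a')$. This gives
  $g_{M_n}(\varphi(q))\le\varphi(g_M(q))=\varphi(q)$ for large $n$, both
  sides being $0$ at pairs with $a\notin A(s)$. Conclude by
  Theorem~\ref{th:criterion}. \qed
\end{proof}

\section{Conclusion}

\paragraph{Related Work.}
The iteration~\eqref{eq:mann}, the notion of exactness and the two main
theorems are due to Baldan, Gurke, K\"onig, Padoan and
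Wittbold~\cite{BGKPW}, who took the dampening factor from Kim and
Xu~\cite{KX}. Lemma~\ref{le:forget} is a standard estimate (see, e.g.,
\cite{Xu}) and is also used in~\cite{BGKPW}. So is the comparison with a
restarted iteration in Lemma~\ref{le:upper}.

The closest later work is that of Baldan, Gurke, K\"onig and
Wittbold~\cite{BGKW}, where our $1-\alpha_n$ is written $\alpha_n$. They
introduced progressing schemes, proved them exact, and established
convergence for sampled MDPs and simple stochastic games. They also allow
the parameters to depend on the component, which we do not. On box-shaped
domains, the hypothesis of Theorem~\ref{th:criterion} says that
$\mu(\sup_{k\ge n}f_k)\to\mu f$. The criterion is thus a close relative
of the results on monotone approximations in~\cite{BGKPW,BGKW}. What we
add is its short proof from the scalar test and, above all, its
verification for sampled models by Lemma~\ref{le:jensen}.

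Lemma~\ref{le:lower} is proved in~\cite{BGKPW} for relaxed Mann--Kleene
schemes, by estimating the error over blocks of steps. The lower bound
for a known function in~\cite{BGKW} uses a transfinite induction. Our
argument climbs the Kleene iterates one at a time, in the style of
Tsitsiklis' analysis of monotone stochastic approximation~\cite{Tsi}.

Values of stochastic games are known to vary continuously under
perturbations that preserve the supports of the transitions, by work of
Solan~\cite{Sol} and Chatterjee~\cite{Cha}. We do not use this, and
$\mu f_n\to\mu f$ alone does not make~\eqref{eq:mann} converge, as an
example in~\cite{BGKPW} shows. Composing with a strictly concave function
to obtain a strict drift inequality is a classical device for Lyapunov
functions of Markov chains~\cite{MPW}. We are not aware of an earlier use
of it for sampled Bellman operators.

\paragraph{Future Work.}
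Lemma~\ref{le:jensen} does not involve the iteration scheme. The points
$v+\epsilon\sqrt v$ may therefore also be useful for other methods, such
as model-free updates. A quantitative bound on the gap in Jensen's
inequality could also be a starting point for rates of convergence.

\end{document}
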